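\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[theor]{Example}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\reg}{\mathbf{reg}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\blam}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}

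\begin{document}

\title[Character levels and character bounds via the first row]
{Character Levels and Character Bounds via the First Row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Guralnick, Larsen and Tiep on the
levels, degrees and values of the irreducible characters of finite linear
and unitary groups. Every proof removes the first row from the label of the
character, and the two families of groups are handled together. We show that
a character of level $j$ is bounded by $(2q^{\delta})^j$ at any element whose
eigenspaces have dimension at most $\delta$. It follows that
$|\chi(g)|\le\chi(1)^{3\sqrt c}$ whenever the centralizer of $g$ has order at
most $q^{cn^2}$, which sharpens both of their bounds for elements with small
centralizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the irreducible character of the symmetric group $\SSS_n$ whose
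partition has first row $n-j$. Three classical formulae describe the effect
of removing this row. Pieri's rule shows that the character first occurs in
the $j$th power of the natural permutation character. The hook formula
compares its degree with that of a character of $\SSS_j$. The Jacobi--Trudi
determinant, expanded along its first row, expresses its value at a
permutation as a sum over invariant subsets of size at most $j$. The aim of
this paper is to show that the same three formulae give the main results of
Guralnick, Larsen and Tiep \cite{GLT1} on linear and unitary groups.

Let $q$ be a prime power, let $\eps=\pm$ (also read as $\pm1$), and put
$z:=\eps q$. Let $G=G_n=\GL^\eps_n(q)$ be $\GL_n(q)$ or $\GU_n(q)$ according
as $\eps=+$ or $-$, and let $S=\SL^\eps_n(q)$ be the kernel of
$\det:G\to G_1$. The Weil character of $G$, see \cite{Ge}, is
$$\tau(g)=\tau_n(g):=\eps^nz^{\dim\Ker(g-1)}.$$
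Following \cite{GLT1}, the {\it true level} $\cl^*(\chi)$ of $\chi\in\Irr(G)$
is the least $j\ge0$ with $[\tau^j,\chi]\ne0$. The {\it level} $\cl(\chi)$ is
the least true level of a twist $\chi\cdot\theta(\det)$, $\theta\in\Irr(G_1)$;
see also Remark \ref{two}. The irreducible characters of $G$ above a given
$\varphi\in\Irr(S)$ are twists of one another, and $\cl(\varphi)$ is their
common level.

Theorem \ref{label} reads off the level from the label of a character. It
leads to the following two results, which are Theorems 1.1 and 1.2 of
\cite{GLT1} with the constant $\kappa_-=1/2$ raised to $1-1/q$. (All numbering
refers to the arXiv version of \cite{GLT1} of August 2017.)

\begin{theor}\label{degree}
Put $\kappa_+:=1$ and $\kappa_-:=1-1/q$. If $n\ge2$ and
$\chi\in\Irr(\GL^\eps_n(q))$ has level $j$, then:
\begin{enumerate}[\rm(i)]
\item $\kappa_\eps q^{j(n-j)}\le\chi(1)\le q^{nj}$.
\item For $j\ge n/2$ we have $\chi(1)>\frac9{16}(q-1)q^{n^2/4-1}$ when
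$\eps=+$, and $\chi(1)\ge(q-1)q^{n^2/4-1}$ when $\eps=-$. In both cases
$\chi(1)>q^{n^2/4-2}$.
\item If $n\ge7$ and $k:=\lceil(\log_q\chi(1))/n\rceil$ is less than
$\sqrt{n-1}-1$, then $j=k$.
\end{enumerate}
\end{theor}

\begin{theor}\label{sl-degree}
If $n\ge2$ and $\varphi\in\Irr(\SL^\eps_n(q))$ has level $j$, then:
\begin{enumerate}[\rm(i)]
\item $\kappa_\eps q^{j(n-j)}/(q-\eps)\le\varphi(1)\le q^{nj}$.
\item For $j\ge n/2$ we have
$\varphi(1)>q^{n^2/4-2}/(q-\eps)\ge\frac23q^{n^2/4-3}$.
\item If $n\ge7$ and $k:=\lceil(\log_q\varphi(1))/n\rceil$ is less than
$\sqrt{n-1}-1$, then $j=k$.
\end{enumerate}
\end{theor}

The two exponential character bounds \cite[Theorems 1.3 and 1.4]{GLT1} are
special cases of a single inequality.

\begin{theor}\label{bound}
Let $H$ be $\GL^\eps_n(q)$ or $\SL^\eps_n(q)$, let $g\in H$, and write
$|\CB_{\GL^\eps_n(q)}(g)|=q^{r^2}$ with $r\ge0$. Then every $\chi\in\Irr(H)$
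satisfies
$$|\chi(g)|\le\chi(1)^{3r/n}.$$
In particular:
\begin{enumerate}[\rm(i)]
\item if $r^2\le Cn$ and $n\ge h(C,m):=9\cdot4^mC$, then
$|\chi(g)|\le\chi(1)^{1/2^m}$;
\item if $r^2\le n^2/12$, then
$|\chi(g)|\le\chi(1)^{\sqrt3/2}\le\chi(1)^{8/9}$.
\end{enumerate}
\end{theor}

The exponent $3r/n$ is best possible up to a constant factor, see Example
\ref{sharp}. Theorem \ref{bound} rests on the next estimate, which holds for
all levels and all elements. Let $\delta(g)$ be the maximal dimension of an
eigenspace of $g$ over $\overline\FF_q$.

\begin{theor}\label{value}
If $\chi\in\Irr(\GL^\eps_n(q))$ has level $j$, then
$|\chi(g)|\le(2q^{\delta(g)})^j$ for all $g\in\GL^\eps_n(q)$.
\end{theor}

The same method gives, in a few lines, the description of the true level by
dual pairs, see Theorem \ref{dual}. We do not revisit the additional estimates
for levels $O(\sqrt n)$ in
\cite[Theorems 1.5(iv),\,(v) and 1.6(iii),\,(iv)]{GLT1}.

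\smallskip
In \cite{GLT1}, the bound $\chi(1)^{1/2^m}$ is obtained by decomposing
$\chi\bar\chi$ inside a double induction, and the bound $\chi(1)^{8/9}$ by a
separate analysis of higher powers of $\chi\bar\chi$. Theorem \ref{value}
replaces both arguments, together with the orbit counts they require. The
proof of the degree bounds in \cite[\S6]{GLT1} passes through unipotent
characters, several types of semisimple centralizers, and a list of
exceptional partitions. Here it is reduced to Lemmas \ref{row} and
\ref{parts}. For later bounds covering other classical groups see
\cite{GLT2,LT}, and for a parallel theory for $\GL_n(q)$ see \cite{GH}.

Several of our ideas come from earlier work. The proof of Theorem \ref{label}
is a condensed form of the one in \cite{GLT1}. That paper evaluates Hall
polynomials at $-q$ to obtain the case $\al=\reg$ of our Proposition
\ref{kernel}, and it removes first rows to estimate unipotent degrees, see
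\cite[Proposition 4.5 and Lemma 6.3]{GLT1}. The closest precedent for Theorem
\ref{value} is due to Sheinfeld \cite[\S\S2.2, 3.1]{Sh}. He uses the inverse
Pieri formula \eqref{inverse} for $\GL_n(q)$ to prove
$|\chi(g)|\le2^jq^{j/2}$ when $j<n/2$ and $g$ is cyclic and primary, so that
its invariant subspaces form a chain. The further step taken here is to write
each term of that formula as an average of numbers of embeddings. These are
explicit products, and they can be bounded for every $g$ and for both signs
$\eps$. No result of \cite{GLT1} or \cite{Sh} is assumed below.

\smallskip
We write $[\cdot,\cdot]$ for the scalar product of class functions, and $1_n$
and $\reg_n$ for the principal and the regular character of $G_n$, where $G_0$
is the trivial group. A constituent of a class function is an irreducible
character not orthogonal to it. A partition $\lam$ has size $|\lam|$, length
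$\ell(\lam)$ and conjugate $\lam'$; missing parts are $0$.

\section{Preliminaries}

We first recall the character theory of $G_n$. For $\eps=+$ it is due to Green
\cite{Gr}, see \cite[Chapter IV]{M}. For $\eps=-$ it is due to Wall, Ennola,
Lusztig--Srinivasan and Kawanaka \cite{W,E,LS,K}; we use the form given in
\cite{TV}, see in particular \S4 and Theorem 5.1 there.

\subsection{Conjugacy classes}
For a prime $p$ and a partition $\lam$, let
$M_\lam:=\bigoplus_i\ZZ/p^{\lam_i}\ZZ$. The Hall polynomial
$H^\lam_{\mu\nu}(t)$ counts, at $t=p$, the subgroups of $M_\lam$ isomorphic to
$M_\mu$ with quotient isomorphic to $M_\nu$. The polynomial
\begin{equation}\label{aut}
 a_\mu(t):=\prod_{i\ge1}\Bigl(t^{(\mu'_i)^2}
 \prod_{k=1}^{\mu'_i-\mu'_{i+1}}(1-t^{-k})\Bigr)
\end{equation}
counts, at $t=p$, the automorphisms of $M_\mu$; see \cite[Chapter II]{M}.

Let $f$ run over the orbits of $a\mapsto a^z$ on $\overline\FF_q^\times$. For
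$g\in G_n$, let $g_f$ be the partition formed by the sizes of the Jordan
blocks of $g$ for any one eigenvalue in $f$. The map $g\mapsto(g_f)_f$
identifies the conjugacy classes of $G_n$ with the families of partitions such
that $\sum_f|f|\,|g_f|=n$, and
\begin{equation}\label{cent}
 |\CB_{G_n}(g)|=\eps^n\prod_fa_{g_f}(z^{|f|}).
\end{equation}
For class functions $\al$ on $G_j$ and $\beta$ on $G_{n-j}$, and for
$g\in G_n$, put
\begin{equation}\label{product}
 (\al\circ\beta)(g):=\sum_{s,s'}\al(s)\beta(s')
 \prod_fH^{g_f}_{s_f,\,s'_f}(z^{|f|}),
\end{equation}
where $s$ and $s'$ run over class representatives of $G_j$ and $G_{n-j}$. With
this product the class functions on all the $G_n$, $n\ge0$, span a graded
algebra $\mathcal C$.

\subsection{Irreducible characters}
There is a set $\Theta$ whose elements $\xi$ have degrees
$d_\xi\in\ZZ_{\ge1}$, those of degree one forming the group $\Irr(G_1)$. A
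{\it label} of size $n$ is a family $\blam=(\blam(\xi))_{\xi\in\Theta}$ of
partitions with $\sum_\xi d_\xi|\blam(\xi)|=n$. These labels parametrize the
irreducible characters $\chi^\blam$ of $G_n$ in such a way that the following
statements hold.
\begin{enumerate}[\rm(a)]
\item Let $\Lambda$ be the algebra of symmetric functions, with Schur basis
$(s_\lam)$. There is an algebra isomorphism
$\bigotimes_{\xi\in\Theta}\Lambda\to\mathcal C$ sending
$\bigotimes_\xi s_{\blam(\xi)}$ to $\pm\chi^\blam$.
\item The label of $1_n$ has $\blam(1)=(n)$. If
$\chi^\bmu=\chi^\blam\cdot\theta(\det)$, then $\bmu(\theta\xi)=\blam(\xi)$ for
all $\xi\in\Irr(G_1)$; see \cite[\S1]{FS} and \cite[Proposition 12.6]{DM}.
\item If $h(b)$ denotes the hook length of the box $b$, then
$$\chi^\blam(1)=\prod_{i=1}^n|z^i-1|\cdot\prod_\xi
 \frac{q^{d_\xi\sum_i(i-1)\blam(\xi)_i}}
 {\prod_{b\in\blam(\xi)}|z^{d_\xi h(b)}-1|}.$$
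\end{enumerate}
Our partitions are conjugate to those of \cite{M,TV}. This does not affect
(a), since $s_\lam\mapsto s_{\lam'}$ is an automorphism of $\Lambda$.

We need two identities in $\Lambda$. By Pieri's rule \cite[I.(5.16)]{M},
$s_\rho s_{(k)}$ is the sum of the $s_\sigma$ such that $\sigma$ arises from
$\rho$ by adding $k$ boxes in distinct columns. Thus $\sigma_1\ge k$, with
equality exactly when $\sigma=(k,\rho)$. Let $\blam^-$ denote $\blam$ with the
first row of $\blam(1)$ removed. By (a) and (b), for $\al\in\Irr(G_j)$ and any
label $\blam$ of size $n\ge j$,
\begin{equation}\label{pieri}
 [\al\circ1_{n-j},\chi^\blam]=
 \begin{cases}0&\text{if }\blam(1)_1<n-j,\\
 \pm[\al,\chi^{\blam^-}]&\text{if }\blam(1)_1=n-j.\end{cases}
\end{equation}

Next, expand the Jacobi--Trudi determinant of a partition $(k,\rho)$ along its
first row. By \cite[I.(5.4), I.(5.17)]{M} this gives
$$s_{(k,\rho)}=\sum_{i\ge0}(-1)^is_{\rho/(1^i)}\,s_{(k+i)}
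 =\sum_{i\ge0}(-1)^i\sum_\nu s_\nu\,s_{(k+i)},$$
where $\nu$ runs over the partitions obtained from $\rho$ by removing $i$
boxes from distinct rows. Suppose that $\blam(1)=(n-j,\rho)$, so that
$|\rho|\le j$. Then
\begin{equation}\label{inverse}
 \chi^\blam=\sum_{i=0}^j\sum_\nu\pm\,\al_\nu\circ1_{n-j+i},
\end{equation}
where $\al_\nu\in\Irr(G_{j-i})$ is labeled by $\blam$ with $\blam(1)$ replaced
by $\nu$. As $\rho$ has at most $j$ rows, the inner sum has at most
$\binom ji$ terms.

\subsection{Counting embeddings}
For partitions $\mu$ and $\lam$, define the polynomial
$$I_{\mu\lam}(t):=\prod_{i=1}^{\ell(\mu)}
 t^{\lam'_1+\cdots+\lam'_{\mu_i-1}}\bigl(t^{\lam'_{\mu_i}}-t^{i-1}\bigr).$$

\begin{lemma}\label{inj}
For every prime $p$, the number of injective homomorphisms $M_\mu\to M_\lam$
is $I_{\mu\lam}(p)$. Consequently $I_{\mu\lam}=a_\mu\sum_\nu H^\lam_{\mu\nu}$,
and for $|t|\ge q$,
$$|I_{\mu\lam}(t)|\le(1+1/q)^{|\mu|}\,|t|^{|\mu|\lam'_1}.$$
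\end{lemma}

\begin{proof}
Let $M[p^k]$ be the kernel of $p^k$ on $M_\lam$. The $\FF_p$-spaces
$V_k:=p^{k-1}M[p^k]$ decrease with $k$, and $\dim V_k=\lam'_k$. A homomorphism
is a choice of elements $x_i\in M[p^{\mu_i}]$, and it is injective exactly
when the $y_i:=p^{\mu_i-1}x_i\in V_{\mu_i}$ are linearly independent. Since
$y_1,\ldots,y_{i-1}$ lie in $V_{\mu_i}$, there are
$p^{\lam'_{\mu_i}}-p^{i-1}$ choices for $y_i$. Each of them comes from
$|M[p^{\mu_i-1}]|=p^{\lam'_1+\cdots+\lam'_{\mu_i-1}}$ elements $x_i$. This
proves the first claim.

Sorting the embeddings by their images gives the identity at every prime,
hence as an identity of polynomials. Finally, if $I_{\mu\lam}\ne0$, then an
embedding exists for some $p$, and so $\lam'_{\mu_i}\ge i$ for all $i$. The
$i$th factor of $I_{\mu\lam}(t)$ then has absolute value at most
$(1+1/q)|t|^{\mu_i\lam'_1}$.
\end{proof}

For $s\in G_j$ and $g\in G_n$, put $I(s,g):=\prod_fI_{s_f,g_f}(z^{|f|})$. When
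$\eps=+$, one should think of this as the number of injective linear maps $X$
with $Xs=gX$.

\begin{propo}\label{kernel}
Let $0\le j\le n$, let $\al$ be a class function on $G_j$, and let $g\in G_n$.
Then
$$(\al\circ1_{n-j})(g)=\frac{\eps^j}{|G_j|}\sum_{s\in G_j}\al(s)I(s,g).$$
If $\al\in\Irr(G_j)$, then
$|(\al\circ1_{n-j})(g)|\le(q^{\delta(g)}+q^{\delta(g)-1})^j$.
\end{propo}

\begin{proof}
Take $\beta=1_{n-j}$ in \eqref{product}. As $H^\lam_{\mu\nu}=0$ unless
$|\lam|=|\mu|+|\nu|$, we may let the partitions $s'_f$ vary independently. By
Lemma \ref{inj} and \eqref{cent}, the coefficient of $\al(s)$ is then
$\eps^jI(s,g)/|\CB_{G_j}(s)|$, which proves the formula.

Each $g_f$ has at most $\delta(g)$ parts and $\sum_f|f|\,|s_f|=j$, so Lemma
\ref{inj} gives $|I(s,g)|\le(1+1/q)^jq^{j\delta(g)}$. For irreducible $\al$,
the mean of $|\al(s)|$ over $G_j$ is at most $1$ by the Cauchy--Schwarz
inequality.
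\end{proof}

\section{Character level in linear and unitary groups}

The following description of the level is that of
\cite[Theorems 3.6 and 4.7]{GLT1}.

\begin{theor}\label{label}
For every label $\blam$ of size $n\ge1$,
$$\cl^*(\chi^\blam)=n-\blam(1)_1,\qquad
 \cl(\chi^\blam)=n-\max_{\xi\in\Irr(G_1)}\blam(\xi)_1.$$
\end{theor}

\begin{proof}
For $0\le j\le n$, Proposition \ref{kernel} gives
$$\reg_j\circ1_{n-j}=\eps^j\prod_{i=0}^{j-1}(\eps^n\tau-z^i),$$
a polynomial in $\tau$ of degree exactly $j$. By \eqref{pieri}, its scalar
product with $\chi^\blam$ is $0$ for $j<n-\blam(1)_1$, and is
$\pm\chi^{\blam^-}(1)\ne0$ for $j=n-\blam(1)_1$. Hence $n-\blam(1)_1$ is also
the least $j$ with $[\tau^j,\chi^\blam]\ne0$. The second formula now follows
from (b).
\end{proof}

\section{Bounds on degrees}

Put $x:=1/q$ and $u_i:=1-z^{-i}$. We will use the estimate
\begin{equation}\label{euler}
 \prod_{i=1}^n(1-x^i)>(1-x)\cdot\frac34\cdot\Bigl(1-\sum_{i\ge3}2^{-i}\Bigr)
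 =\frac9{16}(1-x)>\frac14.
\end{equation}
Given a label $\blam$ of size $n$, list the lengths of the nonempty rows of
all the $\blam(\xi)$, each row of $\blam(\xi)$ being listed $d_\xi$ times. We
call the resulting numbers $k_1,\ldots,k_N$ the {\it parts} of $\blam$; their
sum is $n$. The hook lengths of a partition $\lam$ add up to
$\sum_i\lam_i(\lam_i+1)/2+\sum_i(i-1)\lam_i$. So (c) can be rewritten as
$\chi^\blam(1)=q^{B(\blam)}R(\blam)$, where
$$B(\blam):=\frac12\Bigl(n^2-\sum_ik_i^2\Bigr)=\sum_{a<b}k_ak_b,\qquad
 R(\blam):=\frac{u_1u_2\cdots u_n}
 {\prod_\xi\prod_{b\in\blam(\xi)}u_{d_\xi h(b)}}.$$
The next two lemmas bound $R$ and $B$ respectively.

\begin{lemma}\label{row}
Let $\bmu$ be obtained from $\blam$ by removing the first row of a nonempty
partition $\blam(\xi)$. If $d_\xi=1$ or $\eps=-$, then
$R(\blam)\ge\kappa_\eps R(\bmu)$.
\end{lemma}

\begin{proof}
Let the row have length $k$, and put $m:=n-d_\xi k$. The hook lengths in the
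row are distinct, and all other hook lengths are unchanged. Hence
$$\frac{R(\blam)}{R(\bmu)}=\frac{u_{m+1}\cdots u_n}{\prod_{i\in J}u_i},$$
where $J\subseteq\{1,\ldots,n\}$ consists of $k$ multiples of $d_\xi$. If
$\eps=+$ and $d_\xi=1$, the ratio is at least $1$ because $u_i$ increases with
$i$.

Let $\eps=-$. For odd $i$ we have $u_i>1$ and
$u_iu_{i+1}=1+x^i(1-x-x^{i+1})>1$. So the numerator is at least $1$ for even
$m$, and at least $1-x^{m+1}$ for odd $m$. In the denominator,
$$\prod_{i\in J\smallsetminus\{1\}}u_i\le\prod_{i=3,5,\ldots}(1+x^i)
 \le\Bigl(1-\frac{x^3}{1-x^2}\Bigr)^{-1}
 \le\Bigl(1-\frac{2x^2}3\Bigr)^{-1}\le1+x^2.$$
If $m\ne1$, the ratio is therefore at least $(1-x^4)/((1+x)(1+x^2))=1-x$. If
$m=1$ and $d_\xi>1$, then $1\notin J$, and it is at least
$(1-x^2)/(1+x^2)>1-x$. If $m=d_\xi=1$, then $J$ omits a single index $i\le n$,
and it equals $u_i/u_1\ge u_2/u_1=1-x$.
\end{proof}

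\begin{lemma}\label{parts}
Let $k_1,\ldots,k_N\le n/2$ be positive integers with sum $n$, and let
$B:=\sum_{a<b}k_ak_b$. Then either $B\ge n^2/4+N-2$, or $n=N=B=3$. In
particular $B\ge n^2/4$.
\end{lemma}

\begin{proof}
Clearly $N\ge2$, and $B=n^2/4$ if $N=2$. If $N\ge4$, replace the two smallest
numbers by their sum, which is at most $n/2$. This lowers $N$ by $1$ and $B$
by at least $1$. So we may assume that $N=3<n$. The numbers
$y_i:=n/2-k_i\ge0$ have sum $n/2$, at most one of them vanishes, and
$$B-n^2/4=y_1y_2+y_1y_3+y_2y_3.$$
For even $n$ this is a positive integer. For odd $n\ge5$, all $y_i$ are at
least $1/2$ and one is at least $3/2$, so it is at least $7/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Write $\chi=\chi^\blam$.

(i) The upper bound holds because $\tau(1)^j=q^{nj}$. For the lower bound we
may assume $j<n$. By Theorem \ref{label}, some $\blam(\xi)$ with $d_\xi=1$ has
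first row $n-j$. Removing it leaves a label $\bmu$ with
$B(\bmu)=B(\blam)-j(n-j)$, and Lemma \ref{row} gives
$\chi(1)\ge\kappa_\eps q^{j(n-j)}\chi^\bmu(1)\ge\kappa_\eps q^{j(n-j)}$.

\smallskip
(ii) All parts of $\blam$ are at most $n/2$. This follows from Theorem
\ref{label} for the rows with $d_\xi=1$, and is automatic for the others. So
Lemma \ref{parts} applies. If $\eps=+$, then $R(\blam)\ge u_1\cdots u_n$, and
we conclude by \eqref{euler}.

Let $\eps=-$, and remove the rows of $\blam$ one at a time. If some nonempty
$\blam(\xi)$ has $d_\xi>1$, we reach the empty label in at most $N-1$ steps.
Otherwise $N-1$ steps lead to a single row with $d_\xi=1$. Both of these
labels have $R=1$, so $R(\blam)\ge(1-x)^{N-1}$ by Lemma \ref{row}. For $n\ne3$
we obtain
$$\chi(1)\ge q^{n^2/4+N-2}(1-x)^{N-1}=(q-1)^{N-1}q^{n^2/4-1}
 \ge(q-1)q^{n^2/4-1}.$$
For $n=3$, the denominator of $R(\blam)$ is at most $u_1^3$, whence
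$$\chi(1)\ge q^3u_2u_3/u_1^2=q^3(1-x)(1-x+x^2)\ge\tfrac34(q-1)q^2
 >(q-1)q^{5/4}.$$
The last assertion of (ii) holds since $\frac9{16}(q-1)q>1$.

\smallskip
(iii) The hypothesis gives $n\ge(k+1)^2+2\ge4k+2$. Hence $n(n-4k)\ge16$; for
$n=7$ note that $k\le1$. Thus
\begin{equation}\label{small}
 nk\le n^2/4-4.
\end{equation}
Since $\chi(1)\le q^{nk}$, part (ii) shows that $j<n/2$. By (i), $k\le j$. If
$j\ge k+1$, then $j(n-j)\ge(k+1)(n-k-1)\ge nk+2$, and (i) gives the
contradiction $\chi(1)\ge q^{nk+1}$.
\end{proof}

\section{Bounds on values}

\begin{proof}[Proof of Theorem \ref{value}]
Twisting does not change $|\chi(g)|$, so we may assume that $\chi=\chi^\blam$
has true level $j$. Then $\blam(1)_1=n-j$ by Theorem \ref{label}. Put
$\delta:=\delta(g)\ge1$. By \eqref{inverse} and Proposition \ref{kernel},
\[
 |\chi(g)|\le\sum_{i=0}^j\binom ji(q^\delta+q^{\delta-1})^{j-i}
 =(q^\delta+q^{\delta-1}+1)^j\le(2q^\delta)^j.\qedhere
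\]
\end{proof}

\begin{lemma}\label{columns}
Let $g\in G$ and $|\CB_G(g)|=q^{r^2}$ with $r\ge0$. Then $\delta(g)^2<r^2+2$.
Moreover, $r\ge n/3$ if $2\le n\le4$.
\end{lemma}

\begin{proof}
Taking absolute values in \eqref{aut} and \eqref{cent}, we write $|\CB_G(g)|$
as a product with one factor for each column of each $g_f$. For a column of
height $c$, and $Q:=q^{|f|}$, the factor is at least
$$Q^{c^2}\prod_{k=1}^c(1-Q^{-k})=|\GL_c(Q)|\ge Q^c-1\ge1.$$
Some column has height $\delta(g)$, and its factor exceeds
$q^{\delta(g)^2-2}$ by \eqref{euler}. This proves the first claim.

If $Q^c\ge3$, then $Q^c-1\ge Q^{3c/5}$. If $Q^c=2$, the factor is $2$ or $3$,
except for the last column of $g_{\{1\}}$ when $z=2$. As the numbers $|f|c$
add up to $n$, we get $r^2\ge3(n-1)/5$, which is at least $n^2/9$ for
$n=2,3,4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound} for $H=G$]
Statements (i) and (ii) follow from the displayed inequality by substitution.
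To prove that inequality, we may assume that $\chi(1)>1$ and $r<n/3$. Then
$n\ge5$ by Lemma \ref{columns}, and $j:=\cl(\chi)\ge1$. The orthogonality
relations give $|\chi(g)|\le q^{r^2/2}$, so we are done if
\begin{equation}\label{enough}
 \chi(1)\ge q^{rn/6}.
\end{equation}
Since $n\ge5$ and $r<n/3$, we have
\begin{equation}\label{large}
 n^2/4-4>n^2/18>rn/6.
\end{equation}
Thus \eqref{enough} holds for $j\ge n/2$, by Theorem \ref{degree}(ii).

Let $j<n/2$. Theorem \ref{degree}(i) gives
$\chi(1)\ge q^{j(n-j)-1}\ge q^{j(n-j-1)}$, and $n-j-1\ge(n-1)/2\ge n/3$. So
\eqref{enough} also holds if $j\ge r/2$. In the remaining case $2\le2j<r$, we
have $n-j-1\ge n-2j>2n/3$, and $\delta(g)+1<r+2<2r$ by Lemma \ref{columns}.
Theorem \ref{value} now yields
\[
 |\chi(g)|\le q^{(\delta(g)+1)j}\le q^{2rj}
 =\bigl(q^{2jn/3}\bigr)^{3r/n}\le\chi(1)^{3r/n}.\qedhere
\]
\end{proof}

\section{The groups $\SL_n(q)$ and $\mathrm{SU}_n(q)$}

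\begin{proof}[Proof of Theorem \ref{sl-degree}, and of Theorem \ref{bound} for $H=S$]
We may assume $n\ge2$. Let $\chi=\chi^\blam\in\Irr(G)$ lie above
$\varphi\in\Irr(S)$, and let $j$ be their common level. Since $[G:S]=q-\eps$,
we have $\chi(1)/(q-\eps)\le\varphi(1)\le\chi(1)$. So Theorem
\ref{sl-degree}(i),\,(ii) follow from Theorem \ref{degree}.

Suppose that $j<n/2$. By Theorem \ref{label}, exactly one $\xi\in\Irr(G_1)$
has $\blam(\xi)_1>n/2$. By (b), $\chi\cdot\theta(\det)\ne\chi$ for
$\theta\ne1$, and therefore
$$[\chi|_S,\chi|_S]=[\Ind_S^G(\chi|_S),\chi]
 =\sum_{\theta\in\Irr(G_1)}[\chi\cdot\theta(\det),\chi]=1.$$
Thus $\varphi=\chi|_S$, and the remaining assertions follow from those for
$G$.

Suppose that $j\ge n/2$, so that $\varphi(1)>q^{n^2/4-4}$. By \eqref{small},
the hypothesis of Theorem \ref{sl-degree}(iii) cannot hold. In Theorem
\ref{bound} we may again assume that $r<n/3$ and $n\ge5$, and then
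\eqref{large} gives
$|\varphi(g)|\le|\CB_S(g)|^{1/2}\le q^{r^2/2}\le\varphi(1)^{3r/n}$.
\end{proof}

\section{Dual pairs and final remarks}

This section is not needed for the results above. For $1\le j\le n$, define
$D_\al$, a character of $G_n$ or zero, by
$$\tau_{nj}(g\otimes s)=\sum_{\al\in\Irr(G_j)}D_\al(g)\al(s),
 \qquad g\in G_n,\ s\in G_j.$$
The next statement contains
\cite[Theorems 1.5(i)--(iii) and 1.6(i),\,(ii)]{GLT1}.

\begin{theor}\label{dual}
If $\cl^*(\al)<2j-n$, then every constituent of $D_\al$ has true level less
than $j$. Otherwise the same holds for $D_\al-D^\circ_\al$, for a unique
$D^\circ_\al\in\Irr(G_n)$ of true level $j$. Every irreducible character of
$G_n$ of true level $j$ equals $D^\circ_\al$ for exactly one such $\al$.
\end{theor}

\begin{proof}
Put $\langle\mu,\lam\rangle:=\sum_{a,b}\min(\mu_a,\lam_b)$. There are
$p^{\langle\mu,\lam\rangle}$ homomorphisms $M_\mu\to M_\lam$. Sorting them by
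their kernels gives the polynomial identity
$$t^{\langle\mu,\lam\rangle}=I_{\mu\lam}(t)
 +\sum_{|\nu|<|\mu|}\sum_\rho H^\mu_{\rho\nu}(t)I_{\nu\lam}(t).$$
The space $\Ker(g\otimes s^{-1}-1)$ has the same dimension as the space of
solutions of $gX=Xs$, namely $\sum_f|f|\langle s_f,g_f\rangle$. Multiplying
the identities for all $f$, we see that the function
$$g\mapsto\eps^{nj}\tau_{nj}(g\otimes s^{-1})-I(s,g)$$
is a linear combination of functions $I(s',\cdot)$ with $s'\in G_i$ and $i<j$.
By Proposition \ref{kernel} these have the form $\beta\circ1_{n-i}$, so their
constituents have true level less than $j$, by \eqref{pieri} and Theorem
\ref{label}. Averaging against $\al(s)$ shows that
$D_\al=\pm\al\circ1_{n-j}$ modulo the span of such characters.

By \eqref{pieri}, the only possible constituent of $D_\al$ of true level at
least $j$ is therefore the $\chi^\blam$ with $\blam(1)_1=n-j$ and
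$\chi^{\blam^-}=\al$. When this label exists, the multiplicity is $\pm1$,
hence $1$. It exists exactly when a row of length $n-j$ can be placed on top
of one of length $j-\cl^*(\al)$, that is, when $\cl^*(\al)\ge2j-n$. The
inverse of $\al\mapsto D^\circ_\al$ is $\chi^\blam\mapsto\chi^{\blam^-}$.
\end{proof}

\begin{examp}\label{sharp}
Let $G=\GL_n(q)$ and $\sqrt n\le k\le n-2$. Let $g$ be the direct sum of the
identity matrix of size $k$ and a Singer cycle of $\GL_{n-k}(q)$. Then
$r^2\le k^2+n\le2k^2$. Let $\chi$ be the nonprincipal constituent of the
permutation character of $G$ on lines. Then $\chi(1)<q^n$ and
$\chi(g)=(q^k-q)/(q-1)\ge q^{k/2}$, so $\chi(g)>\chi(1)^{r/(3n)}$. Thus the
constant $3$ in Theorem \ref{bound} cannot be replaced by $1/3$, even when
$r/n$ is arbitrarily small.
\end{examp}

\begin{remar}\label{two}
In \cite{GLT1} the level is defined by twisting with all linear characters of
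$G$. These are the $\theta(\det)$ unless $(n,q)=(2,2)$, when $S\cong\SSS_3$
and $G$ is $\SSS_3$ or $C_3\times\SSS_3$. With that convention the characters
of these groups of degree $1$ and $2$ have level $0$ and $1$ respectively, and
Theorems \ref{degree} and \ref{sl-degree} visibly remain true. Theorem
\ref{bound} does not involve the level.
\end{remar}

\end{document}
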